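# Minimal forcing for singularizing a cardinal to uncountable cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koepke, Räsch and Schlicht constructed a cardinal-preserving forcing that gives a measurable cardinal cofinality ω and has no proper intermediate models. We show that the same is consistent for every uncountable cofinality, from the optimal large cardinal hypothesis. The forcing adds no bounded subsets of the cardinal, and its Boolean algebra is simple.

## 1. Introduction

An atomless forcing is *minimal* if V[A] = V[H] whenever H is generic and A ∈ V[H] ∖ V is a set of ordinals. Then no transitive model of ZF lies strictly between V and V[H], since an ∈-minimal new element of such a model is coded by a set of ordinals. We settle the following problem.

> Can a minimal, cardinal-preserving forcing make a regular cardinal singular of **uncountable** cofinality?

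### Previous results

For cofinality ω the answer is known. Prikry forcing with a normal measure is not minimal: its intermediate models are generated by the subsequences of the generic sequence (Gitik, Kanovei and Koepke [GKK]). Koepke, Räsch and Schlicht [KRS] obtained a minimal forcing from κ distinct normal measures on κ. The later minimal extensions of Yang [Y] and of the recent preprint [Fr] also concern cofinality ω.

For uncountable cofinality, the known results point the other way.

- Magidor forcing [Ma] adds bounded sets and has many intermediate models. Benhamou and Gitik classified them [BG, BG2].
- Gitik [G1] changed the cofinality to an uncountable value without adding bounded sets, after a preparatory iteration. Benhamou and Poveda [BP] showed that a non-normal version of his forcing can add a Cohen subset of κ, and so need not be minimal.
- Hayut and Karagila [HK] showed that several good properties of Prikry forcing have no analogue at uncountable cofinality.

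To my knowledge, no positive answer to the problem was known from any large cardinal hypothesis.

### New results

Write D ◁ D′ if D ∈ Ult(V, D′), and write o(κ) for the Mitchell order of κ.

**Theorem A.** Assume GCH. Let θ < κ, with θ regular and uncountable, and suppose that κ carries a ◁-increasing sequence of normal measures of length θ. Then there is a forcing extension with no new subsets of θ in which κ is measurable and some forcing ℚ has the following properties.

1. ℚ is κ⁺-c.c., adds no bounded subsets of κ, preserves all cardinals, and forces cf κ = θ.
2. ℚ is minimal.
3. Each extension by ℚ contains exactly one ℚ-generic filter. The Boolean completion of ℚ is *simple*: it has no proper atomless complete subalgebra.

If the sequence has length κ, there is a single extension in which such a ℚ exists for every regular uncountable θ < κ.

**Corollary B.** The following are equiconsistent over ZFC.

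- There is a κ with o(κ) ≥ ω₁.
- There are a regular κ > ω₁ and a minimal cardinal-preserving forcing that forces cf κ = ω₁.

Likewise, a κ with o(κ) ≥ κ is equiconsistent with an inaccessible κ that has such a forcing for every regular uncountable target cofinality below κ.

The forcing of [KRS] exists outright at a supercompact cardinal. In contrast, the preliminary extension in Theorem A cannot be omitted.

**Theorem C.** Relative to a supercompact cardinal, each of the following is consistent with κ being supercompact.

1. For every regular uncountable θ < κ there is a forcing as in Theorem A.
2. Every forcing that adds no bounded subsets of κ and makes κ singular of uncountable cofinality collapses κ⁺.

### Method and credit

The key idea comes from Benhamou and Gitik [BG, Lemmas 3.11 and 6.6], who build on [GKK]. One compares a new set A with ground-model guesses indexed by the stems. The first points of disagreement bound the generic sequence, so κ is already singular in V[A]. We carry out this argument for stems of transfinite length.

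Uncountable cofinality then becomes an advantage. Any two continuous cofinal θ-sequences in κ agree on a club. We arrange that each limit point of the generic sequence determines its whole past. Thus every intermediate model in which κ is singular recovers the generic.

The forcing and its preparation are variants of those of Gitik [G1], and the method of extending measures is his. We replace coherent sequences by a generic choice of the iterands, as in Hamkins's lottery preparation [Ha] and in [BG, §7].

**Conventions.** We write q ≤ p when q is stronger. A forcing (Q, ≤, ≤\*), with ≤\* contained in ≤, is of *Prikry type* if, for each statement, every condition has a ≤\*-extension deciding it. An order is *ρ-closed* if decreasing sequences of length less than ρ have lower bounds. Limit ordinals are nonzero.

## 2. Systems of ultrafilters and their forcing

Let κ be inaccessible. A *node* is a strictly increasing continuous function s: ξ+1 → κ with ξ < κ and s(0) = 0. Its *level* is ℓ(s) = ξ, and top(s) = s(ξ). For ζ ≤ ℓ(s), write s|ζ for the restriction of s to ζ+1.

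Let $N_\xi$ be the set of nodes of level ξ, and let $N_{<\delta}=\bigcup_{\xi<\delta}N_\xi$. There are κ nodes in all, and fewer than κ with top below any given β < κ.

If U is an ultrafilter on $N_\eta$ and X is any set of nodes, "X ∈ U" means $X\cap N_\eta\in U$.

**Definition 2.1.** A *system on κ of length δ*, where 0 < δ ≤ κ, is a family
$$\mathcal S=\langle U_{s,\eta}: s\in N_{<\delta},\ \ell(s)\le\eta<\delta\rangle$$
with the following properties.

- **(S1)** $U_{s,\eta}$ is a κ-complete ultrafilter on $N_\eta$ containing the set of extensions of s. In particular, $U_{s,\ell(s)}$ is principal.
- **(S2)** If ℓ(s) ≤ ξ ≤ η < δ, then
$$X\in U_{s,\eta}\iff\{t\in N_\xi: X\in U_{t,\eta}\}\in U_{s,\xi}.$$
- **(S3)** If ℓ(s)+1 < δ, the image $W_s$ of $U_{s,\ell(s)+1}$ under top is a normal measure on κ.
- **(S4)** For each limit η < δ there is a set $L_\eta\subseteq N_\eta$ on which top is injective, such that $L_\eta\in U_{s,\eta}$ for every s of level less than η.

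By (S1) and (S2), for ℓ(s) ≤ ξ ≤ η,
$$u\mapsto u|\xi\ \text{ maps }U_{s,\eta}\text{ to }U_{s,\xi}.\tag{1}$$

For the rest of this section, fix a system of limit length δ < κ. Call $B\subseteq N_{<\delta}$ *open* if $B\in U_{t,\eta}$ whenever t ∈ B and ℓ(t) ≤ η < δ.

**Definition 2.2.** A condition in Q(𝒮) is an open set T with a ⊆-least element s, its *stem*, such that u|ξ ∈ T whenever u ∈ T and ℓ(s) ≤ ξ ≤ ℓ(u). Conditions are ordered by inclusion. We put T′ ≤\* T if T′ ⊆ T and the stems are equal.

The weakest condition is $N_{<\delta}$. If t ∈ T, then $T_t=\{u\in T:u\supseteq t\}$ is a condition with stem t. The intersection of fewer than κ conditions with a common stem is a condition. Hence ≤\* is κ-closed and Q(𝒮) is κ⁺-c.c.

**Lemma 2.3.**

(a) *Pruning.* If B is open and s ∈ B, then B contains a condition with stem s.

(b) *Gluing.* Suppose $X\subseteq N_\eta$ belongs to $U_{s,\eta}$, and each u ∈ X is the stem of a condition forcing φ. Then s is the stem of a condition forcing φ.

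(c) *Fusion.* For each $t\in N_{<\delta}$, let $R^t$ be a condition with stem t. Then every condition has a direct extension T such that $T_t\subseteq R^t$ for all t ∈ T.

*Proof.* (a) Put
$$T=\{u\in N_{<\delta}: u\supseteq s,\text{ and } u|\xi\in B\text{ whenever }\ell(s)\le\xi\le\ell(u)\}.$$
Only openness needs checking. Fix t ∈ T and η ≥ ℓ(t). For each ξ ∈ [ℓ(t), η], the set $\{u\in N_\eta:u\supseteq t,\ u|\xi\in B\}$ belongs to $U_{t,\eta}$ by (1). There are fewer than κ such sets, and their intersection is contained in T.

(b) For u ∈ X, choose a condition $T^u$ with stem u forcing φ. Put
$$B=\{t:\ell(t)\le\eta,\ X\in U_{t,\eta}\}\ \cup\ \bigcup_{u\in X}T^u.$$
We check that B is open. This is clear at nodes of the sets $T^u$. Let t belong to the first set, and let ζ ≥ ℓ(t). If ζ ≤ η, then (S2) gives $B\in U_{t,\zeta}$. If ζ > η, then $B\in U_{u,\zeta}$ for every u ∈ X, and (S2) again gives $B\in U_{t,\zeta}$.

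By (a), take a condition T ⊆ B with stem s. Given T′ ≤ T, choose v ∈ T′ of level greater than η. Then v|η ∈ X and $T'_v\subseteq T^{v|\eta}$. So the conditions forcing φ are dense below T.

(c) Let T′ have stem s, and put
$$T=\{u\in T': u\in R^{u|\xi}\text{ whenever }\ell(s)\le\xi\le\ell(u)\}.$$
This set contains s, is closed under restriction to levels at least ℓ(s), and satisfies $T_t\subseteq R^t$ for t ∈ T.

For openness, fix t ∈ T and η ≥ ℓ(t). By κ-completeness, it suffices to show that
$$X_\xi=\{u\in N_\eta:u\in R^{u|\xi}\}\in U_{t,\eta}$$
for each ξ ∈ [ℓ(s), η]. If ξ ≤ ℓ(t), this holds because t belongs to the open set $R^{t|\xi}$. If ξ > ℓ(t), then $X_\xi\supseteq R^v\cap N_\eta\in U_{v,\eta}$ for every $v\in N_\xi$, and (S2) applies. ∎

**Lemma 2.4.** Q(𝒮) is of Prikry type. It adds no bounded subsets of κ and preserves all cardinals.

*Proof.* Fix φ. Let B be the set of nodes in $N_{<\delta}$ that are not stems of conditions deciding φ.

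If $B\notin U_{t,\eta}$, then $U_{t,\eta}$ contains either the set of stems of conditions forcing φ or the corresponding set for ¬φ. Gluing then gives t ∉ B. Thus B is open.

If B were nonempty, it would contain a condition. An extension of that condition deciding φ would have its stem in B, which is impossible. So every node is the stem of a condition deciding φ. Intersecting with a given condition of the same stem proves the Prikry property.

Since ≤\* is κ-closed, no bounded subsets of κ are added. Cardinals up to and including the limit cardinal κ are therefore preserved. The κ⁺-c.c. preserves the rest. ∎

Let H be generic, and let c be the union of the stems of its members. Every condition has nodes at all sufficiently high levels below δ. By (S3), it also has nodes with arbitrarily large top. Hence c: δ → κ is increasing, continuous and cofinal. Each c|ξ is a node of V.

For a condition T with stem s,
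$$T\in H\iff c|\xi\in T\text{ for all }\xi\in[\ell(s),\delta).\tag{2}$$
The forward implication is immediate. For the converse, consider a condition T′ whose stem t has level at least ℓ(s). Either t ∉ T, or $T'\cap T_t$ is a condition below T. So H contains a condition below T, or a condition whose stem has level at least ℓ(s) and lies outside T. The right side of (2) excludes the second possibility.

In particular, V[H] = V[c].

## 3. Minimality

**Theorem 3.1.** Suppose there is a system on κ of length θ, where θ < κ is regular and uncountable. Then there is a forcing with properties 1–3 of Theorem A.

Fix such a system 𝒮 and sets $L_\eta$ witnessing (S4). The set
$$N_{<\theta}\setminus\bigcup_{\eta<\theta\text{ limit}}(N_\eta\setminus L_\eta)$$
is open and contains ⟨0⟩, so it contains a condition T\* with stem ⟨0⟩. Let ℚ be Q(𝒮) below T\*.

Let H ⊆ Q(𝒮) be generic with T\* ∈ H, and let c be its sequence. Then
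$$c|\eta\in L_\eta\quad\text{for every limit }\eta<\theta.\tag{3}$$
By Lemma 2.4, ordinals below κ have the same cofinality in V and V[c]. So cf κ = θ in V[c], and property 1 holds.

Given a name Ȧ for a subset of an ordinal λ, define in V the *guesses*
$$A_s=\{\alpha<\lambda:\text{some condition of }Q(\mathcal S)\text{ with stem }s\text{ forces }\alpha\in\dot A\}\qquad(s\in N_{<\theta}).$$
Conditions with the same stem are compatible. Thus any condition with stem s that decides "α ∈ Ȧ" decides it as $A_s$ does. By the Prikry property and κ-closure, for each ν < κ some condition with stem s forces $\dot A\cap\nu=A_s\cap\nu$.

**Lemma 3.2.** If A ∈ V[c] ∖ V is a set of ordinals, then V[A] contains a subset of κ that is not in V.

*Proof.* Fix a name Ȧ for A. For each s, choose $\alpha_s\in A\mathbin\triangle A_s$. By the κ⁺-c.c., some set of ordinals x ∈ V of size at most κ contains every $\alpha_s$.

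Suppose A ∩ x = a ∈ V. Some T ∈ H forces Ȧ ∩ x = a. If s is its stem, then $A_s\cap x=a=A\cap x$, contradicting the choice of $\alpha_s$.

So A ∩ x ∉ V. Its image under an injection x → κ lying in V is as required. ∎

**Lemma 3.3.** If A ∈ V[c] ∖ V and A ⊆ κ, then κ is singular in V[A].

*Proof.* Fix a name Ȧ for A that is forced to be a subset of κ.

Let s be a node and let α < κ. Take a condition T with stem s deciding "α ∈ Ȧ". For $W_s$-almost every ν, the node s⌢ν lies in T, and $T_{s^\frown\nu}$ makes the same decision. So $A_s$ and $A_{s^\frown\nu}$ agree at α for $W_s$-almost every ν. By normality,
$$Y_s=\{\nu>\mathrm{top}(s): A_{s^\frown\nu}\cap\nu=A_s\cap\nu\}\in W_s.$$

For each $\nu\in Y_s$, some condition with stem s⌢ν forces $\dot A\cap\nu=A_s\cap\nu$. By gluing, there is a condition $R^s$ with stem s forcing that Ȧ and $A_s$ agree below $\dot c(\ell(s)+1)$.

By fusion and genericity, some T ∈ H satisfies $T_t\subseteq R^t$ for all t ∈ T. Let ξ₀ be the level of its stem. By (2), $R^{c|\xi}\in H$ for every ξ ≥ ξ₀. Since A differs from every guess, we obtain
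$$c(\xi+1)\le\min(A\mathbin\triangle A_{c|\xi})\qquad(\xi_0\le\xi<\theta).\tag{4}$$

Suppose κ is regular in V[A]. In that model define
$$g(\beta)=\sup\{\min(A\mathbin\triangle A_s):s\in N_{<\theta},\ \mathrm{top}(s)\le\beta\}.$$
Each supremum is over fewer than κ nodes, so g maps κ into κ. Choose γ < κ of cofinality θ⁺, greater than c(ξ₀) and closed under g.

We show by induction that c(ξ) < γ for all ξ ∈ [ξ₀, θ). At successors, (4) gives c(ξ+1) ≤ g(c(ξ)) < γ. At limits, use the continuity of c and the fact that cf γ = θ⁺ in V[c]. So c is bounded in κ, a contradiction. ∎

**Lemma 3.4.** If A ∈ V[c] is a set of ordinals and κ is singular in V[A], then c ∈ V[A].

*Proof.* The cofinality of κ in V[A] is below κ, so it remains regular in V[c]. It therefore equals θ. Take an increasing continuous cofinal d: θ → κ in V[A].

Since θ is regular and uncountable in V[c], the set
$$E=\{\eta<\theta:\eta\text{ is a limit and }d(\eta)=c(\eta)\}$$
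is a club in θ. It is a bounded subset of κ, so **E ∈ V**.

For η ∈ E, (3) and (S4) show that c|η is the unique member of $L_\eta$ with top d(η). Hence
$$c=\bigcup\{u:\exists\eta\in E\ (u\in L_\eta\text{ and }\mathrm{top}(u)=d(\eta))\}.$$
All the parameters on the right belong to V[A]. ∎

*Proof of Theorem 3.1.* The forcing is atomless because it singularizes κ. Lemmas 3.2–3.4 give minimality.

Suppose c′ ∈ V[c] is also the sequence of a ℚ-generic filter. Then c and c′ agree on a club of limit ordinals η. By (3) and (S4), c|η = c′|η for each such η. Thus c = c′, and by (2) the filters are equal.

Finally, let 𝔹 be the completion of ℚ and let ℂ be an atomless complete subalgebra. Suppose b ∈ 𝔹 ∖ ℂ. Let π(x) denote the least element of ℂ above x. Then π(b) ∧ π(¬b) ≠ 0, since otherwise b = π(b).

Take a generic J ⊆ ℂ containing this element. In a further extension there are V-generic filters H₀, H₁ ⊆ 𝔹 extending J, with b ∈ H₀ and ¬b ∈ H₁. Since ℂ is atomless, J ∉ V. Minimality gives V[H₀] = V[J] = V[H₁], contradicting uniqueness of the generic. ∎

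## 4. Constructing systems

### Successor levels

There is a unique system of length 1, and the union of an increasing chain of systems is a system.

Given a normal measure W on κ, a system of length ζ+1 extends to one of length ζ+2. For ℓ(s) ≤ ζ, put
$$X\in U_{s,\zeta+1}\iff\{u\in N_\zeta:\{\nu:u^\frown\nu\in X\}\in W\}\in U_{s,\zeta}.\tag{5}$$
For ℓ(s) = ζ+1, use the principal ultrafilter. Properties (S1) and (S3) are immediate, and (S4) has no new instance. The nontrivial new instances of (S2) follow by applying (S2) at level ζ to the subset of $N_\zeta$ displayed in (5).

It remains to pass through limit levels. This is the purpose of the preparation.

### The preparation

We use Gitik's Easton-support iteration of Prikry-type forcings. A condition is a function p with Easton domain such that p↾β forces $p(\beta)\in\dot Q_\beta$ for each β ∈ dom p. We have q ≤ p if dom q ⊇ dom p and q↾β forces q(β) ≤ p(β) for each β ∈ dom p, with ≤\* in place of ≤ at all but finitely many such β. The extension is direct if there are no exceptions.

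We use the following standard facts ([G1], [G2, §6.3]; see also [GK, §2]). Suppose that the nontrivial stages α are Mahlo, and that each such $\dot Q_\alpha$ is forced to be of Prikry type, to have α-closed ≤\*, and to have rank below the next inaccessible. Let κ be Mahlo.

- **(I1)** $P_\kappa$ is κ-c.c. and may be regarded as a subset of $V_\kappa$.
- **(I2)** For β < κ, $P_\kappa$ is equivalent to $P_{\beta+1}*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be of Prikry type with ρ-closed ≤\*. Here ρ is the least inaccessible above β.

In particular, κ remains inaccessible.

Fix a measurable κ and an infinite cardinal τ < κ. Define $P=P_\kappa$ to be nontrivial exactly at the Mahlo cardinals α ∈ (τ, κ). At such a stage, $Q_\alpha$ consists of:

- a weakest condition **1**;
- a condition ⋆ with no proper extension;
- all pairs (𝒮, T), where 𝒮 is a system on α of limit length less than α in $V[G_\alpha]$, and T ∈ Q(𝒮).

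Every condition is a direct extension of **1**. Pairs with the same system inherit both orders from Q(𝒮). There are no other nontrivial relations. By Section 2, $Q_\alpha$ meets the requirements above. By (I2), P adds no subsets of τ.

Let G ⊆ P be generic. If G chooses ⋆ at stage α, put $e_\alpha=\alpha$. If it chooses a system of length η, with generic sequence $c_\alpha$, put $e_\alpha=c_\alpha{}^\frown\alpha$. This is a node of level η with top α. Define
$$L_\eta=\{e_\alpha:\alpha<\kappa\text{ and }G\text{ chooses a system of length }\eta\text{ at }\alpha\}.$$
The function top is injective on $L_\eta$.

**Lemma 4.1.** Assume GCH. Let D be a normal measure on κ, with ultrapower j: V → M.

(a) In V[G], κ carries a normal measure.

(b) If 𝒮 ∈ M[G] is a system on κ of limit length η < κ, then in V[G] it extends to a system of length η+ω.

*Proof.* Since |P| = κ, the model M[G] is closed under κ-sequences in V[G]. The two models therefore agree on whether a member of M[G] is a system on κ, and they compute the same Q(𝒮).

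In M, factor j(P) as $P*\dot Q*\dot{\mathbb R}$, where Q is the iterand at κ. The direct extension order of $\dot{\mathbb R}$ is forced to be κ⁺-closed.

The embedding j fixes P pointwise. So every generic F for $Q*\dot{\mathbb R}$ yields a lift
$$j_F:V[G]\to M[G][F],\qquad j_F(\dot X^G)=j(\dot X)^{G*F}.$$
It also yields an object $e_\kappa$, defined at stage κ as above.

Work in V[G], and put $\Omega=(V_\kappa)^{V[G]}$. For X ⊆ Ω, let $\varphi_X$ be the statement "$e_\kappa\in j_F(X)$". Using $j(\dot X)$ for a name $\dot X$ of X, this is a statement of the forcing language of $Q*\dot{\mathbb R}$ over M[G]. Its truth value does not depend on the choice of name.

Enumerate the subsets of Ω as $\langle X_i:i<\kappa^+\rangle$. Recursively choose Q-names $\dot r_i\in M[G]$ such that **1** forces both of the following:

- $\dot r_i\le^*\dot r_k$ for all k < i;
- $\dot r_i$ decides $\varphi_{X_i}$.

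This is possible because each proper initial segment of the recursion belongs to M[G]. There we apply the closure and the Prikry property of $\dot{\mathbb R}$, and then the maximal principle.

Say that q ∈ Q *accepts* X if $(q,\dot r_i)\Vdash\varphi_X$ for some i, and hence for all larger i. We have:

- **(A1)** Acceptance is preserved by strengthening q and by enlarging X. No condition accepts ∅.
- **(A2)** If q accepts each of fewer than κ sets, then it accepts their intersection.
- **(A3)** Given q and X, some q′ ≤\* q accepts X or accepts Ω ∖ X.

Property (A1) is immediate. For (A2), one index i works for all the sets, and $j_F$ commutes with intersections of length less than κ. For (A3), let $X=X_i$ and apply the Prikry property of Q to the statement "$\dot r_i\Vdash\varphi_X$".

(a) Let W be the set of X ⊆ κ accepted by ⋆. The condition ⋆ forces $e_\kappa=\kappa$ and has no proper extension. So (A1)–(A3) show that W is a nonprincipal κ-complete ultrafilter on κ. Given κ members of W, one index i < κ⁺ witnesses acceptance for all of them. Then $(\star,\dot r_i)$ forces κ into the image of their diagonal intersection. Hence W is normal.

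(b) For a node s of level less than η and $X\subseteq N_\eta$, define
$$X\in U_{s,\eta}\iff(\mathcal S,T)\text{ accepts }X\text{ for some }T\text{ with stem }s.$$
For nodes of level η, use the principal ultrafilters.

If T has stem s, then (𝒮, T) forces that $e_\kappa$ extends $s=j_F(s)$ and belongs to $j_F(L_\eta)$. Thus
$$\{u\in L_\eta:u\supseteq s\}\in U_{s,\eta}.$$
Fewer than κ conditions with stem s have a common direct extension. Together with (A1)–(A3), this shows that $U_{s,\eta}$ is a κ-complete ultrafilter on $N_\eta$. We have verified (S1) and (S4) at η.

For (S2), the case ξ = η is trivial, so let ℓ(s) ≤ ξ < η. Suppose T witnesses $X\in U_{s,\eta}$. For each $t\in T\cap N_\xi$, the condition $T_t$ witnesses $X\in U_{t,\eta}$. Since $T\in U_{s,\xi}$, this proves the forward implication. Applying it to $N_\eta\setminus X$ proves the converse.

We now have a system of length η+1. Part (a) and formula (5) extend it to length η+ω. ∎

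**Proposition 4.2.** Assume GCH. Let δ ≤ κ be an uncountable cardinal, and let $\langle D_\eta:\eta<\delta\rangle$ be a ◁-increasing sequence of normal measures on κ. Then V[G] contains a system on κ of length δ.

*Proof.* Let $j_\eta:V\to M_\eta$ be the ultrapower by $D_\eta$. Every $M_\eta$ satisfies GCH and computes the same P.

For ξ < η, the model $M_\eta$ contains $D_\xi$ and all functions from κ to $V_\kappa$. Hence $\mathrm{Ult}(M_\eta,D_\xi)$ and $M_\xi$ have the same sets of rank less than $j_\xi(\kappa)$. A system on κ in $M_\xi[G]$ has a name of such rank. Therefore, for systems 𝒮 on κ,
$$\mathcal S\in M_\xi[G]\ \Longrightarrow\ \mathcal S\in \mathrm{Ult}(M_\eta,D_\xi)[G]\subseteq M_\eta[G].\tag{6}$$

In V[G] we build an increasing chain of systems $\mathcal S_\eta$, for limit η < δ, such that $\mathcal S_\eta$ has length η and belongs to $M_\eta[G]$.

*First step.* Apply Lemma 4.1(a) inside $M_1$ to $D_0$, and then use (5). This gives $\mathcal S_\omega\in M_1[G]$. By (6), it belongs to $M_\omega[G]$.

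*From η to η+ω.* By (6), we can apply Lemma 4.1(b) inside $M_{\eta+1}$ to $D_\eta$ and $\mathcal S_\eta$. This gives an extension $\mathcal S_{\eta+\omega}\in M_{\eta+1}[G]$. By (6), it belongs to $M_{\eta+\omega}[G]$.

*Limits of limit ordinals.* Take the union. Each earlier system belongs to $M_\eta[G]$ by (6). That model is closed under κ-sequences in V[G], so it contains the union.

The union of the whole chain is a system of length δ. ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Take τ = θ. In V[G], θ is still regular and uncountable, and κ is measurable by Lemma 4.1(a). Proposition 4.2 gives a system of length θ. Apply Theorem 3.1 in V[G].

If the sequence of measures has length κ, take τ = ω and obtain a system of length κ. Its restrictions give systems of every regular uncountable length below κ. ∎

*Proof of Corollary B.* We use two theorems of Mitchell [Mi].

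First, if o(κ) ≥ δ with δ ≤ κ, then some inner model satisfies GCH and has a ◁-increasing δ-sequence of normal measures on κ. Theorem A, applied over that model, gives both upper bounds.

Second, suppose there is no inner model with a cardinal α such that o(α) = α⁺⁺. Then the core model K is unchanged by set forcing. Moreover, every singular cardinal κ of uncountable cofinality that is regular in K satisfies $o^K(\kappa)\ge\operatorname{cf}\kappa$.

For the lower bounds we may assume that there is no such inner model. Suppose a cardinal-preserving forcing gives the regular cardinal κ an uncountable cofinality θ < κ. Applying the second theorem in the extension gives $o^K(\kappa)\ge\theta$. If κ is inaccessible and this holds for all regular uncountable θ < κ, then $o^K(\kappa)\ge\kappa$. ∎

## 6. Proof of Theorem C

Start with GCH, a supercompact κ, and no inaccessible above κ. This is consistent relative to a supercompact cardinal. For a regular λ > κ, let j: V → M be the ultrapower by a normal fine measure on $P_\kappa(\lambda)$. Then M has no inaccessible in (κ, λ].

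### Part 1

By a theorem of Solovay [Ka, §22], every subset of 𝒫(κ) belongs to the ultrapower by some normal measure on κ. Recursively, this gives a ◁-increasing sequence of length κ. It therefore suffices to check that P preserves supercompactness.

Repeat the proof of Lemma 4.1(a) with the present j. Now M[G] is closed under λ-sequences, the direct extension order of $\dot{\mathbb R}$ is λ⁺-closed, and $P_\kappa(\lambda)$ has λ⁺ subsets in V[G]. Choose a ≤\*-decreasing sequence $\langle\dot r_i:i<\lambda^+\rangle$ deciding all the statements "$j[\lambda]\in j_F(X)$", for $X\subseteq P_\kappa(\lambda)$.

The sets X for which some $(\star,\dot r_i)$ forces this statement form a fine κ-complete ultrafilter. It is normal because one index works for any λ of its members. So κ is λ-supercompact in V[G].

### Part 2

Let Z be the class of uncountable strong limit cardinals of cofinality ω. Consider the following Kurepa-type statement.

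> (†) There is 𝓕 ⊆ 𝒫(κ) of size κ⁺ such that |{X ∩ β : X ∈ 𝓕}| ≤ β for all β ∈ Z ∩ κ.

**(†) implies the conclusion.** We use the pressing-down argument familiar from Silver's theorem. Work in an extension with no new bounded subsets of κ in which ω < θ = cf κ < κ. Let d: θ → κ be an increasing continuous cofinal sequence of strong limit cardinals.

For η < θ of cofinality ω, fix an injection $h_\eta$ from {X ∩ d(η) : X ∈ 𝓕} into d(η). For each X ∈ 𝓕, Fodor's lemma gives a stationary set on which $\eta\mapsto h_\eta(X\cap d(\eta))$ is bounded below κ. The restriction of the function to this set belongs to $V_\kappa$ and determines X. Hence |𝓕| ≤ κ in the extension, and κ⁺ is collapsed.

**(†) is consistent with supercompactness.** For inaccessible α, let $\mathbb K_\alpha$ consist of the triples
$$\big(\gamma,\ \langle x_\xi:\xi\in a\rangle,\ \langle\mathcal A_\beta:\beta\in Z\cap(\gamma+1)\rangle\big)$$
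such that:

- ω ≤ γ < α, a ⊆ α⁺, |a| ≤ |γ|, and each $x_\xi\subseteq\gamma$;
- each $\mathcal A_\beta\subseteq\mathcal P(\beta)$ has size at most β and contains ∅ and all the sets $x_\xi\cap\beta$.

A proper extension strictly increases γ, may enlarge a, and end-extends the old sets $x_\xi$ and the sequence of the $\mathcal A_\beta$.

This forcing is α-closed: take unions, and if the new height γ lies in Z, put $\mathcal A_\gamma=\{\emptyset\}\cup\{x_\xi:\xi\in a\}$. It is α⁺-c.c. by the Δ-system lemma. Any condition can be lengthened, given a new index with $x_\xi=\emptyset$, and extended to separate two given indices. So the generic sets $X_\xi$, for ξ < α⁺, witness (†) at α.

Let G∗g be generic for the ordinary reverse Easton iteration of the $\mathbb K_\alpha$ at the inaccessibles α ≤ κ, with g the generic at κ. We lift j by Silver's method [Cu].

The model M[G∗g] is closed under λ-sequences in V[G∗g]. The part of the image iteration strictly between κ and j(κ) is λ⁺-closed. Counted in V[G∗g], it has at most |j(κ⁺⁺)| = λ⁺ dense subsets lying in M[G∗g]. We can therefore build a generic for it in V[G∗g] and lift j to V[G].

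The set j[g] has a lower bound in $j(\mathbb K_\kappa)$. Take height κ⁺, index set j[κ⁺], the sets $x_{j(\xi)}=X_\xi$, and the generic sequence of the $\mathcal A_\beta$. This is a condition because Z has no element in [κ, κ⁺].

The same closure and counting argument gives a generic below this condition. So j lifts to V[G∗g], and the lift is definable there. Since λ was arbitrary, κ remains supercompact, and (†) holds. ∎
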